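\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed,dsfont,geometry,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\uu}{\underline{u}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\vN}{v_{\mathrm{N}}}
\newcommand{\vs}{|\slashed{v}|}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\one}{\mathds{1}}

\title{A short proof of the decay estimates for massless Vlasov fields\\ on Schwarzschild spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
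We give a short proof of Bigorgne's theorem on the massless Vlasov equation outside a Schwarzschild black hole: integrated local energy decay, boundedness of the $r$-weighted energies, decay of the non-degenerate energy flux at any polynomial rate, and pointwise decay of velocity averages. The red-shift, the trapping and the behaviour at infinity are all read from one explicit weight which decreases along null geodesics. The energy estimates then reduce to Liouville's theorem and H\"older's inequality. The pointwise estimates follow from Morrey's inequality on the timelike cylinders of constant radius, so that no radial derivative appears. We use the original norms, with one derivative of the data instead of three.
\end{abstract}

\tableofcontents

\section{Introduction and preliminaries}

This article gives a new proof of the main theorem of Bigorgne \cite{B} on the decay of massless Vlasov fields outside a Schwarzschild black hole of mass $M>0$. The exterior region $\{r>2M\}$ is $\R_t\times\R_{r^*}\times\mathbb{S}^2_\omega$, with the metric
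$$ g=D\,(-\dr t^2+\dr r^{*2})+r^2(\dr\theta^2+\sin^2\theta\,\dr\varphi^2),\qquad D:=1-\frac{2M}{r},\qquad \dr r^*=\frac{\dr r}{D},$$
where $r^*=0$ on the photon sphere $r=3M$. A massless Vlasov field is a function $f$ on the bundle $\Pm$ of future null covectors which is constant along the geodesic flow. Although $f$ does not decay, its velocity averages do. For example, if $p\geq 0$ and the data have a finite weighted norm, then for $r\geq 3M$,
$$ \int_{\Pm}|f||v_t|^2\,\dr\mu_{\Pm}\Big\vert_{(t,r^*,\omega)}\leq\frac{C_{f,p}}{r^2(1+|t-r^*|)^p}.$$
The complete statement, Theorem \ref{theorem}, requires some notation.

\subsection{The exterior region and its foliation}

Let $u:=t-r^*$ and $\uu:=t+r^*$. The data are posed on the exterior part $\Sm$ of a spherically symmetric spacelike hypersurface which crosses the future event horizon beyond the bifurcation sphere and ends at spacelike infinity or at future null infinity. We fix $R_0>3M$ and put $R_0^*:=r^*(R_0)$.

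We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $M$, $R_0$, $\Sm$, the vector field $\mathrm N$ below and the exponents occurring in the statement at hand. We write $A\sim B$ if $A\lesssim B\lesssim A$. A prime denotes $\dr/\dr r^*$. Finally, $\langle x\rangle:=(1+x^2)^{1/2}$ and $u_-:=\max(0,-u)$.

The two elementary lemmas of this section are proved in Appendix \ref{ape}.

\begin{Lem}\label{foliation}
The hypersurface $\Sm$ is a graph $\{t=\Theta(r^*)\}$, with $|\Theta'|<1$ and $\Theta+|r^*|\to+\infty$ as $|r^*|\to\infty$. On $\{r\leq R_0\}$, the function $\Theta+r^*$ is bounded and $1+\Theta'\lesssim D$.
\end{Lem}

We work in the future $\Rm:=\{t\geq\Theta(r^*)\}$ of $\Sm$. With $u_0:=\Theta(R_0^*)-R_0^*$, define the continuous function
$$\tau:=t-\Theta(r^*)\quad\text{if }r\leq R_0,\qquad\qquad\tau:=u-u_0\quad\text{if }r\geq R_0.$$
Its level sets $\Sigma_\tau$ in $\Rm$, $\tau\in\R$, form the foliation of \cite{B}. They are spacelike for $r<R_0$ and outgoing null for $r>R_0$. Note that $\tau\leq0$ on $\Sm$, that $\tau<0$ forces $r>R_0$, and that
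\begin{equation}\label{advanced}
1+|t+r^*|\lesssim r+|\tau|\qquad\text{on }\Rm.
\end{equation}
For $x=(t,r^*,\omega)\in\Sigma_\tau$, we also use the timelike cylinder
$$\Cy_x:=[t,t+1]\times\{r^*\}\times\mathbb{S}^2\ \subset\ \bigcup_{\tau\leq\tau'\leq\tau+1}\Sigma_{\tau'}.$$

\subsection{Vlasov fields and their fluxes}

The fibres of $\Pm$ are parametrised by $(v_{r^*},v_\theta,v_\varphi)$, and $v_t=-E$, where
$$E:=\big(v_{r^*}^2+V\vs^2\big)^{\frac12},\qquad V:=\frac{D}{r^2},\qquad \vs^2:=v_\theta^2+\frac{v_\varphi^2}{\sin^2\theta}.$$
They carry the measure $\dr\mu_\Pm=r^{-2}E^{-1}\dr v$, where $\dr v:=\dr v_{r^*}\dr v_\theta\dr v_\varphi/\sin\theta$. The massless Vlasov equation is $\T(f)=0$, with
$$\T=\frac{E}{D}\,(\partial_t+X_E),$$
where $X_E$ is the Hamiltonian vector field of $E$ in the canonical variables $(r^*,\theta,\varphi,v_{r^*},v_\theta,v_\varphi)$. We call \emph{orbits} the integral curves of $\partial_t+X_E$. They are parametrised by $t$, and a dot denotes $\dr/\dr t$ along them. Both $E$ and $\vs$ are conserved. Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields and $\widehat\Omega_i$ their lifts to $\Pm$. As isometries map orbits to orbits, if $f$ is a $C^1$ solution, then $Zf$ is constant along orbits for all
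$$Z\in\mathcal{Z}:=\big\{\mathrm{Id},\,\partial_t,\,\widehat\Omega_1,\,\widehat\Omega_2,\,\widehat\Omega_3\big\}.$$

Let $\xi:=v_{r^*}/E\in[-1,1]$. The null components of $v$ satisfy $|v_{\uu}|=\frac{1-\xi}{2}E$ and $|v_u|=\frac{1+\xi}{2}E$. The energy is measured by $\vN:=v(\mathrm N)$, where $\mathrm{N}:=\partial_t+\chi(r)(4D^{-1}\partial_u+16D\,\partial_t)$ is the red-shift vector field of \cite{B}. Here $0\leq\chi\leq1$ is a cutoff equal to $1$ near $r=2M$ and supported in $r<3M$. The two weights in the theorem are
\begin{equation}\label{weights}
w:=r\,\frac{|v_{\uu}|^{1/2}}{|v_t|^{1/2}}=r\sqrt{\frac{1-\xi}{2}},\qquad\qquad\kappa:=\frac{|\vN|}{|v_t|}\sim1+\frac{1+\xi}{D}.
\end{equation}
They depend only on $(r,\xi)$. We have $w\leq r$ and $\kappa\geq1$ everywhere, and $\kappa=1$ for $r\geq3M$.

For a hypersurface $\Am$ with normal $n_\Am$ and induced volume form $\dr\mu_\Am$, we abbreviate
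$$\int_\Am H\,\dr\nu:=\int_\Am\int_\Pm H\,|v\cdot n_\Am|\,\dr\mu_\Pm\,\dr\mu_\Am .$$
On the null part of $\Sigma_\tau$, the convention is $n=\partial_{\uu}$ and $\dr\mu=r^2\dr\uu\,\dr\omega$. In coordinates,
\begin{equation}\label{flux}
\dr\nu=(1-\vartheta'\xi)\,\dr r^*\dr\omega\,\dr v\quad\text{on a graph }\{t=\vartheta(r^*)\},\ |\vartheta'|\leq1,\qquad\quad\dr\nu=|\xi|\,\dr t\,\dr\omega\,\dr v\quad\text{on }\Cy_x.
\end{equation}

\begin{Lem}[Liouville]\label{liouville}
Every orbit meets $\Sm$ exactly once. If $\Am=\Sigma_\tau$ or $\Am=\Cy_x$, and $H\geq0$ is measurable, then
$$\int_\Am H\,\dr\nu=\int_\Sm\Big(\sum H\Big)\dr\nu,$$
where the sum runs over the points at which the orbit issued from the point of integration meets $\Am$.
\end{Lem}

\subsection{Statement of the main result}

For $a\geq1$, $q\geq0$, $s>1$ and $\sigma:=s^{\lceil q\rceil}$, the initial norms of \cite{B} are
\begin{align*}
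\mathbf{E}^{a,q}_s[h]:={}&\int_\Sm\big(w^q+(1+u_-)^q\big)|h||\vN|^a\,\dr\nu\\
&+\bigg(\int_\Sm\big(w^q+(1+u_-)^q\big)\langle v_t\rangle^{(4+a)(\sigma-1)}|h|^\sigma|\vN|^a\,\dr\nu\bigg)^{\frac1\sigma}.
\end{align*}
For the pointwise estimates we set
$$\mathcal{E}^p_s[f]:=\sum_{Z\in\mathcal Z}\Big(\mathbf{E}^{8+s,\,(2+s)p+4}_s\Big[\,|Zf|^{2+s}\big\langle|v_t|+\vs\big\rangle^{6(s-1)}\Big]\Big)^{\frac1{2+s}}.$$

\begin{Th}\label{theorem}
Let $p\geq0$, $s>1$, and let $f$ be a $C^1$ solution of $\T(f)=0$ over $\Rm$.
\begin{itemize}
\item[(i)] Integrated local energy decay:
$$\int_0^{+\infty}\!\!\int_{\Sigma_\tau}\one_{r\leq R_0}|f||\vN|\,\dr\nu\,\dr\tau\lesssim\int_\Sm|f||\vN|\,\dr\nu+\bigg(\int_\Sm\langle w^2\rangle^{s-1}\langle v_t\rangle^{5(s-1)}|f|^s|\vN|\,\dr\nu\bigg)^{\frac1s}.$$
\item[(ii)] Boundedness of the $r$-weighted energy: for all $\tau\in\R$,
$$\int_{\Sigma_\tau}(1+w^p)|f||\vN|\,\dr\nu\lesssim\int_\Sm(1+w^p)|f||\vN|\,\dr\nu.$$
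\item[(iii)] Decay of the energy flux: for all $\tau\in\R$,
$$\int_{\Sigma_\tau}|f||\vN|\,\dr\nu\lesssim\frac{\mathbf{E}^{1,p}_s[f]}{(1+|\tau|)^p}.$$
\item[(iv)] Pointwise decay: if $s\leq2$, then for all $\tau\in\R$ and at every point $(t,r^*,\omega)\in\Sigma_\tau$,
$$\int_\Pm|f||\vN|^2\,\dr\mu_\Pm\lesssim\frac{\mathcal{E}^p_s[f]}{r^2(1+|\tau|)^p},\qquad\quad\int_\Pm\frac{|v_{\uu}|^{p/2}}{|v_t|^{p/2}}|f||\vN|^2\,\dr\mu_\Pm\lesssim\frac{\mathcal{E}^p_s[f]}{r^2(1+|t+r^*|)^p}.$$
\end{itemize}
\end{Th}

\begin{Rq}
This contains the main theorem of \cite{B}, whose hypotheses are stronger in two respects. There, (iii) requires $s^2\leq1+\langle5p\rangle^{-2}$ and (iv) requires $s^2\leq1+\langle20(p+2)\rangle^{-2}$. Also, the sum defining $\mathcal{E}^p_s[f]$ there runs over all $Z=\partial_t^n\widehat\Omega^I$ with $n\leq1$ and $n+|I|\leq3$.
\end{Rq}

\begin{Rq}
The statement does not change if $|\vN|$ is replaced by a comparable quantity, so the choice of the red-shift vector field is irrelevant. Because of trapping, (i) is false without its last term \cite[Proposition 3.12]{B}.
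\end{Rq}

\subsection{Earlier work and method of proof}

Andersson, Blue and Joudioux \cite{ABJ} obtained a degenerate integrated decay estimate for massless Vlasov fields on very slowly rotating Kerr spacetimes. The proof in \cite{B} adapts the red-shift and $r^p$ methods of Dafermos and Rodnianski \cite{DRred,DRrp}. It combines several Morawetz multipliers, a decomposition of the solution into time slabs, a hierarchy of weighted energies and an induction over dyadic times. Its pointwise part needs a degenerate radial derivative, and the region $\tau<0$ is treated separately.

Bigorgne and Velozo Ruiz \cite{BV} later proved an integrated estimate with no relative loss, from which decay follows much more easily by the $r^p$ method. They also control the radial derivative of the energy-momentum tensor. This requires a modified commutation vector field, and their decay estimates concern norms containing derivatives of $f$, whereas (i)--(iii) involve none. In another direction, Velozo Ruiz \cite{V} and Weissenbacher \cite{W} proved exponential decay for compactly supported data by following the geodesics and estimating volumes in phase space.

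Our proof also follows the geodesics. It rests on three observations.
\begin{enumerate}
\item An explicit weight $y$ decreases along every orbit, and $1+y\sim\kappa(1+w^2)$. The red-shift estimate and all the $r$-weighted estimates therefore hold orbit by orbit.
\item The growth of $\tau$ is controlled by the initial value of $w$ and by the decrease of $\log y$. An orbit which reaches $\Sigma_\tau$, for $\tau$ large, has thus started with $w\gtrsim\tau$, or has lost almost all its energy $|\vN|$, or has started exponentially close to the future-trapped orbits. One H\"older inequality handles the last case, both in (i) and in (iii).
\item An orbit meets a cylinder $\Cy_x$ at most twice, so the flux through $\Cy_x$ obeys the same bound as the flux through $\Sigma_\tau$. Since $\Cy_x$ is spanned by Killing fields, a Sobolev inequality on $\Cy_x$ involves only $\mathcal Z$.
\end{enumerate}

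Several ingredients are borrowed. The weights $y$ and $\zeta$ of Section \ref{sec2} are rescalings of the defining functions $\varphi_\mp$ of the past- and future-trapped sets, used in \cite{V,BV}. In the notation of \cite{BV}, $y=r|\boldsymbol\varphi_-|/|v_t|$, and the equation for $y$ in Lemma \ref{transport} is equivalent to their equation for $\varphi_-$. They trace this weight to Dyatlov \cite{Dy}, and the associated vector field to Holzegel and Kauffman \cite{HK}. The function $r(1-\xi)$ in Lemma \ref{time} corresponds to the multiplier $r\partial_{\uu}$ of \cite{DRrp}. Decay through the small volume of almost trapped orbits is the mechanism of \cite{V,W}. Paying for trapping with a H\"older inequality is an idea of \cite{B}, and Lemma \ref{holder} is a variant of an inequality in \cite[Section 5.2]{B}. The use of lifted Killing fields in Sobolev inequalities comes from Fajman, Joudioux and Smulevici \cite{FJS}.

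No result of these papers is used below. Unlike \cite{B,BV}, we do not aim at a method compatible with the energy methods for nonlinear wave equations.

\subsection{Structure of the paper}

Section \ref{sec2} contains all the information needed on individual orbits. In Section \ref{sec3} we bound the contribution of the almost trapped orbits and prove (i). Section \ref{sec4} proves decay for the fluxes through $\Sigma_\tau$ and $\Cy_x$. Section \ref{sec5} bounds velocity averages by fluxes through $\Cy_x$, and Section \ref{sec6} collects the results.

\section{Estimates along null geodesics}\label{sec2}

Define
$$\phi:=\Big(1-\frac{3M}{r}\Big)\Big(1+\frac{6M}{r}\Big)^{\frac12},\qquad\text{so that}\qquad1-\phi^2=27M^2V.$$
In particular $|\phi|<1$, and $\phi$ has the sign of $r-3M$. We introduce
$$y:=\frac{|\xi-\phi|}{V},\qquad\zeta:=|\xi+\phi|\leq2,\qquad\delta:=\zeta\,(1+y).$$
The function $\delta$ measures the distance to the future-trapped orbits, which lie in $\{\zeta=0\}$.

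The sets $\{\vs=0\}$ and $\{\zeta=0\}$ have measure zero in every fibre, and they are invariant under the flow (see Lemma \ref{transport} for the second). We discard them. Then $|\xi|<1$ and $\tau$ is strictly increasing along orbits, so that an orbit meets each $\Sigma_\tau$ at most once. From now on, we only consider the part of an orbit lying over $\Rm$, and the subscript ``$\ini$'' denotes the value of a function at the point where the orbit meets $\Sm$.

\begin{Pro}\label{orbits}
There exists $c>0$ such that the following holds along every orbit.
\begin{itemize}
\item[(a)] We have $1+w\lesssim1+w_\ini$ and $\kappa\lesssim\kappa_\ini$.
\item[(b)] We have $\displaystyle\int\one_{r\leq R_0}\,\kappa\,\dr\tau\lesssim\kappa_\ini+\log\big(1+2/\delta_\ini\big)$.
\item[(c)] At every point where $\tau\geq\max(1,4w_\ini)$, we have $\kappa\lesssim\tau^2e^{-c\tau}\kappa_\ini+\one_{\delta_\ini\leq4e^{-c\tau}}$.
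\item[(d)] Each value of $r$ is taken at most twice.
\end{itemize}
\end{Pro}

\subsection{The monotone weights}

\begin{Lem}\label{transport}
Let $\alpha:=(r^2+6Mr)^{-1/2}\sim r^{-1}$ and $\lambda:=\alpha(1-\xi\phi)>0$. Then
$$\dot\zeta=\lambda\zeta,\qquad\qquad\dot y=-\lambda y.$$
\end{Lem}

\begin{proof}
We have $-\frac{V'}{2V}=\frac{r-3M}{r^2}=\alpha\phi$. Differentiating $1-\phi^2=27M^2V$ then gives $\phi'=\alpha(1-\phi^2)$. Hamilton's equations read $\dot r^*=\xi$ and $\dot v_{r^*}=-V'\vs^2/(2E)$. Since $V\vs^2=E^2(1-\xi^2)$, we find
\begin{equation}\label{ode}
\dot\xi=\alpha\phi\,(1-\xi^2),\qquad\dot\phi=\alpha\xi\,(1-\phi^2),\qquad\dot V=-2\alpha\xi\phi\,V.
\end{equation}
Hence $\frac{\dr}{\dr t}(\xi+\phi)=\alpha(1-\xi\phi)(\xi+\phi)$ and $\frac{\dr}{\dr t}(\xi-\phi)=-\alpha(1+\xi\phi)(\xi-\phi)$, and the lemma follows.
\end{proof}

\begin{Lem}\label{size}
We have $1+y\sim\kappa\,(1+w^2)$.
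\end{Lem}

\begin{proof}
Note that $(1-|\phi|)/V=27M^2/(1+|\phi|)\leq27M^2$. For $r\leq3M$, it follows that $y$ differs from $(1+\xi)/V$ by at most $27M^2$. So $1+y\sim\kappa$, while $w\leq3M$. For $r\geq3M$, it follows that $y$ differs from $(1-\xi)/V=2w^2/D$ by at most $27M^2$. So $1+y\sim1+w^2$, while $\kappa=1$.
\end{proof}

Let $\Lambda:=\int_{t_\ini}^t\lambda\,\dr t$, so that $y=y_\ini e^{-\Lambda}$ and $\zeta=\zeta_\ini e^{\Lambda}$. We now compare $\Lambda$ with $\tau$.

\begin{Lem}\label{time}
We have $\dot\tau\lesssim r\lambda$, and $\tau\leq2w_\ini+C\Lambda$ for some constant $C>0$.
\end{Lem}

\begin{proof}
Write
$$2(1-\xi\phi)=(1+\phi)(1-\xi)+(1-\phi)(1+\xi).$$
For $r>R_0$, we have $\phi>0$, so this is at least $1-\xi=\dot\tau$. For $r<R_0$,
$$2\dot\tau=(1+\Theta')(1-\xi)+(1-\Theta')(1+\xi).$$
In this region, $1+\Theta'\lesssim D\lesssim1-\phi^2\leq2(1+\phi)$ by Lemma \ref{foliation}. Also $1-\Theta'\leq2\lesssim1-\phi$, since $\phi\leq\phi(R_0)<1$. Thus $\dot\tau\lesssim1-\xi\phi\sim r\lambda$ in both regions.

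Next, $\dot r=D\xi$ and $r\alpha\phi=D-M/r$, so \eqref{ode} gives
$$\frac{\dr}{\dr t}\big(\tau+r(1-\xi)\big)=\dot\tau-D(1-\xi)+\frac Mr(1-\xi^2).$$
The quantity $\dot\tau-D(1-\xi)$ equals $\frac{2M}{r}\dot\tau$ for $r>R_0$ and is at most $\dot\tau$ for $r<R_0$. In both cases it is at most $\frac{R_0}{r}\dot\tau\lesssim\lambda$. Moreover, $1-\xi^2\leq2(1-|\xi|)\leq2(1-\xi\phi)$. The right-hand side is therefore at most $C\lambda$. We integrate, and use $\tau_\ini\leq0$ and $0\leq r(1-\xi)\leq2w$.
\end{proof}

\subsection{Proof of Proposition \ref{orbits}}

\noindent\emph{(a)} On the photon sphere, $y=27M^2|\xi|$. If the orbit has already met it, then $y\leq27M^2$, so $\kappa$ and $w$ are bounded by Lemma \ref{size}. Otherwise, the initial and the current point lie on the same side of it. If $r<3M$, then $w\leq3M$ and $\kappa\sim1+y\leq1+y_\ini\sim\kappa_\ini$. If $r>3M$, then $\kappa=1$ and $1+w^2\sim1+y\leq1+y_\ini\sim1+w_\ini^2$.

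\medskip
\noindent\emph{(b)} On $\{r\leq R_0\}$, we have $\dot\tau\lesssim\lambda$ and $\kappa\sim1+y\leq2y+(1+y)^{-1}$. Let $t_1$ be the first time at which $r\leq R_0$; if there is none, there is nothing to prove. By Lemmas \ref{transport} and \ref{size} and by (a),
$$\int_{t_1}^{+\infty}\lambda y\,\dr t\leq y(t_1)\lesssim\kappa(t_1)\lesssim\kappa_\ini.$$
Since $\zeta y$ is conserved, $\dot\delta=\dot\zeta=\frac{\lambda}{1+y}\,\delta$ and $\delta-\delta_\ini=\zeta-\zeta_\ini\leq2$. Therefore
$$\int_{t_\ini}^{+\infty}\frac{\lambda}{1+y}\,\dr t\leq\log\frac{\delta_\ini+2}{\delta_\ini}.$$

\medskip
\noindent\emph{(c)} Let $c:=1/(4C)$, with $C$ as in Lemma \ref{time}. As $2w_\ini\leq\tau/2$, we get $\Lambda\geq2c\tau$, and so
$$y\leq y_\ini\,e^{-2c\tau},\qquad\qquad\zeta_\ini\leq2e^{-2c\tau}.$$
If $y_\ini\leq e^{c\tau}$, then $\delta_\ini\leq4e^{-c\tau}$ and $\kappa\lesssim1+y\leq2$. If $y_\ini>e^{c\tau}$, then
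$$\kappa\lesssim1+y\leq2e^{-c\tau}y_\ini\lesssim e^{-c\tau}(1+w_\ini^2)\kappa_\ini\lesssim\tau^2e^{-c\tau}\kappa_\ini.$$

\medskip
\noindent\emph{(d)} Since $\xi^2=1-V\vs^2/E^2$, a value of $r$ determines $\xi$ up to sign. No pair $(r,\xi)$ occurs twice, because $\zeta$ is a function of $(r,\xi)$ and is strictly increasing. \qed

\section{Integrated local energy decay}\label{sec3}

The following bound on the almost trapped orbits gives (i) at once, and it is used again in Section \ref{sec4}.

\begin{Pro}\label{trapped}
There exists $\epsilon_*>0$ such that, for $a\geq1$, $\sigma>1$, $0<\epsilon\leq\epsilon_*$ and any measurable $h$,
$$\int_\Sm\one_{\delta\leq\epsilon}\,|h|E^a\,\dr\nu\lesssim\epsilon^{1-\frac1\sigma}\bigg(\int_\Sm\langle w^2\rangle^{\sigma-1}\langle E\rangle^{(4+a)(\sigma-1)}|h|^\sigma|\vN|^a\,\dr\nu\bigg)^{\frac1\sigma}.$$
\end{Pro}

\begin{proof}
As $\phi^2+27M^2V=1$, there is $\epsilon_*>0$ with $V+2|\phi|\geq2\epsilon_*$ everywhere. Hence
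$$V(1+y)+\zeta=V+|\xi-\phi|+|\xi+\phi|\geq2\epsilon_*.$$
On $\{\delta\leq\epsilon\}$ we have $\zeta\leq\epsilon_*$, so $1+y\geq\epsilon_*/V$. This has two consequences on that set:
\begin{equation}\label{thin}
|\xi+\phi|\leq\frac{\epsilon V}{\epsilon_*},\qquad\qquad\langle w^2\rangle\,\kappa^{\frac1{\sigma-1}}\gtrsim r^2D^{-\frac1{\sigma-1}}.
\end{equation}
The second one holds because Lemma \ref{size} gives $\kappa\gtrsim D^{-1}$ for $r\leq3M$ and $\langle w^2\rangle\gtrsim r^2$ for $r\geq3M$.

Put $m:=\langle w^2\rangle\,\kappa^{\frac1{\sigma-1}}\langle E\rangle^{4+a}$. By H\"older's inequality,
$$\int_\Sm\one_{\delta\leq\epsilon}\,|h|E^a\,\dr\nu\leq\bigg(\int_\Sm m^{\sigma-1}|h|^\sigma E^a\,\dr\nu\bigg)^{\frac1\sigma}\bigg(\int_\Sm\one_{\delta\leq\epsilon}\,\frac{E^a}{m}\,\dr\nu\bigg)^{1-\frac1\sigma}.$$
The first factor is as required, since $\kappa E^a\leq|\vN|^a$. For the second, we use spherical coordinates for the vector $(v_{r^*},\sqrt Vv_\theta,\sqrt Vv_\varphi/\sin\theta)$, of length $E$. They give $\dr v=V^{-1}E^2\,\dr E\,\dr\xi\,\dr\psi$, with $\psi\in[0,2\pi)$. By \eqref{thin}, $\xi$ ranges over an interval of length $\lesssim\epsilon V$. Using \eqref{flux} and $r^{-2}\dr r^*=\dr D/(2MD)$, we obtain
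$$\int_\Sm\one_{\delta\leq\epsilon}\,\frac{E^a}{m}\,\dr\nu\lesssim\epsilon\int_0^{+\infty}\frac{E^{2+a}}{\langle E\rangle^{4+a}}\,\dr E\int_0^1D^{\frac1{\sigma-1}}\,\frac{\dr D}{D}\lesssim\epsilon,$$
which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem} (i)]
Recall that $|\vN|=\kappa E$, and that $f$ and $E$ are constant along orbits. We apply Lemma \ref{liouville} to each $\Sigma_\tau$, integrate in $\tau$ and use Proposition \ref{orbits} (b). The left-hand side of (i) is then
$$\lesssim\int_\Sm|f||\vN|\,\dr\nu+\int_\Sm|f|E\,\log(1+2/\delta)\,\dr\nu.$$
Now $\log(1+2/\delta)\lesssim1+\int_0^{\epsilon_*}\one_{\delta\leq\epsilon}\frac{\dr\epsilon}{\epsilon}$. We conclude by Proposition \ref{trapped} with $(a,\sigma)=(1,s)$, since $\epsilon^{-1/s}$ is integrable at $0$.
\end{proof}

\section{Energy decay estimates}\label{sec4}

\begin{Pro}\label{decay}
Let $a\geq1$, $0\leq d\leq q$, $s>1$, and let $h$ be measurable and constant along orbits. Let $\tau\in\R$, and let $\Am$ be either $\Sigma_\tau$ or $\Cy_x$ with $x\in\Sigma_\tau$. Then
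$$\int_\Am(1+w)^{q-d}\,|h||\vN|^a\,\dr\nu\lesssim\frac{\mathbf{E}^{a,q}_s[h]}{(1+|\tau|)^d}.$$
\end{Pro}

\begin{proof}
By Proposition \ref{orbits} (d), an orbit meets $\Am$ at most twice. In view of Lemma \ref{liouville}, it suffices to bound $H:=(1+w)^{q-d}|\vN|^a$ at these points by a function of the initial point, and to integrate this function against $|h|$ on $\Sm$. Proposition \ref{orbits} (a) gives
\begin{equation}\label{trivial}
H\lesssim(1+w_\ini)^{q-d}\,|\vN|^a_\ini.
\end{equation}
This settles the case $q=0$, so we assume $q>0$. Then $\sigma:=s^{\lceil q\rceil}>1$. Fix $\tau_*\geq1$ with $4e^{-c\tau_*}\leq\epsilon_*$.

Consider first the orbits meeting $\Am$ for which $\tau\leq\tau_*$ or $w_\ini\geq\tau/4$. They satisfy
$$1+|\tau|\lesssim(1+w+u_-)_\ini.$$
This is clear if $\tau\geq-1$. If $\tau<-1$, it follows from $\tau_\ini\leq\tau+1<0$, which gives $u_\ini=u_0+\tau_\ini\leq u_0+1-|\tau|$. By \eqref{trivial}, these orbits contribute
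$$\lesssim\frac{1}{(1+|\tau|)^d}\int_\Sm(1+w+u_-)^q\,|h||\vN|^a\,\dr\nu.$$

For the other orbits, $\tau>\tau_*$ and $w_\ini<\tau/4$. They meet $\Am$ on leaves $\Sigma_{\tau'}$ with $\tau\leq\tau'\leq\tau+1$, so Proposition \ref{orbits} (a) and (c) give
$$H\lesssim\tau^{q+2a}e^{-c\tau}\,|\vN|^a_\ini+\tau^q\,E^a\,\one_{\delta_\ini\leq4e^{-c\tau}}.$$
For the last term, we apply Proposition \ref{trapped} to $h\one_{w<\tau/4}$ with $\epsilon=4e^{-c\tau}$. Since $\langle w^2\rangle\lesssim\tau^2$ on the support of this function, these orbits contribute
$$\lesssim\tau^{q+2a}e^{-c\tau}\int_\Sm|h||\vN|^a\,\dr\nu+\tau^{q+2}e^{-c(1-\frac1\sigma)\tau}\bigg(\int_\Sm\langle E\rangle^{(4+a)(\sigma-1)}|h|^\sigma|\vN|^a\,\dr\nu\bigg)^{\frac1\sigma}.$$
Both prefactors are $\lesssim(1+\tau)^{-d}$.
\end{proof}

\begin{Rq}
The proof shows that the $L^\sigma$ part of $\mathbf E^{a,q}_s[h]$ needs no weight in $w$ or $u$, and that it comes with an exponentially decaying factor.
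\end{Rq}

\section{Pointwise decay estimates}\label{sec5}

In this section, $3<z\leq4$ and $k\geq0$ are fixed, and
$$K:=(1+w)^{zk+4}\,\big\langle E+\vs\big\rangle^{6(z-3)}\,|\vN|^{z+6}.$$

\begin{Pro}\label{pointwise}
For every $C^1$ function $f$ on $\Pm$ over $\Rm$, and every $x\in\Rm$,
$$r^2\int_\Pm(1+w)^k|f||\vN|^2\,\dr\mu_\Pm\Big\vert_x\lesssim\sum_{Z\in\mathcal Z}\bigg(\int_{\Cy_x}|Zf|^zK\,\dr\nu\bigg)^{\frac1z}.$$
\end{Pro}

This follows from the next two lemmas. For $Z\in\mathcal Z$, define on $\Rm$ the function
$$G_Z:=\bigg(\int|Zf|^zK|\xi|\,\dr v\bigg)^{\frac1z},$$
and write $G:=G_{\mathrm{Id}}$. By \eqref{flux}, the terms on the right-hand side of Proposition \ref{pointwise} are the norms of the $G_Z$ in $L^z(\Cy_x,\dr t\,\dr\omega)$.

\begin{Lem}\label{holder}
On $\Rm$, we have $r^2\int_\Pm(1+w)^k|f||\vN|^2\,\dr\mu_\Pm\lesssim G$.
\end{Lem}

\begin{proof}
The left-hand side equals $\int(1+w)^k|f|\kappa^2E\,\dr v$. By H\"older's inequality, it is at most
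$$G\,\bigg(\int Q^{\frac1{z-1}}\,\dr v\bigg)^{1-\frac1z},\qquad Q:=\frac{(1+w)^{zk}\kappa^{2z}E^z}{K|\xi|}=\frac{\kappa^{z-6}}{E^6\,|\xi|\,(1+w)^4\,\langle E+\vs\rangle^{6(z-3)}}.$$
Let $\mathbf v:=(v_{r^*},v_\theta,v_\varphi/\sin\theta)$, so that $\dr v$ is the Lebesgue measure in $\mathbf v\in\R^3$ and $|\mathbf v|\leq E+\vs$. By \eqref{weights}, $\kappa w^2E^2\gtrsim(1-\xi^2)E^2/V=\vs^2$, and so $\kappa(1+w)^2E^2\gtrsim|\mathbf v|^2$. Since $\kappa^{z-6}\leq\kappa^{-2}$ and $E^2|\xi|\geq v_{r^*}^2$, we get
$$Q\lesssim|v_{r^*}|^{-2}\,|\mathbf v|^{-4}\,\langle|\mathbf v|\rangle^{-6(z-3)}.$$
This bound does not depend on the point of $\Rm$. With $\beta:=\frac{3(z-3)}{z-1}$, polar coordinates give
$$\int Q^{\frac1{z-1}}\,\dr v\lesssim\int_{-1}^1|\eta|^{-\frac2{z-1}}\,\dr\eta\int_0^{+\infty}\rho^{\beta-1}\langle\rho\rangle^{-2\beta}\,\dr\rho,$$
and both integrals are finite because $z>3$.
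\end{proof}

\begin{Lem}\label{morrey}
For all $x\in\Rm$, we have $G(x)\lesssim\sum_{Z\in\mathcal Z}\|G_Z\|_{L^z(\Cy_x,\dr t\,\dr\omega)}$.
\end{Lem}

\begin{proof}
We use Morrey's inequality (see \cite[Theorem 4.12]{AF}): if $z>3$, any $C^1$ function $F$ on the compact three-dimensional manifold $[0,1]\times\mathbb S^2$ satisfies
$$\sup|F|\lesssim\|F\|_{L^z}+\|\partial_tF\|_{L^z}+\sum_{i=1}^3\|\Omega_iF\|_{L^z}.$$
By monotone convergence, we may replace $K$ by $K\one_{1/j\leq E\leq j}$, provided the constants do not depend on $j$. The integrals in $v$ are then taken over compact sets.

Let $X\in\{\partial_t,\Omega_1,\Omega_2,\Omega_3\}$ and let $\widehat X\in\mathcal Z$ be its lift. The flow of $\widehat X$ maps fibres to fibres and preserves $\dr v$, $r$, $v_{r^*}$ and $\vs$. It therefore preserves $E$ and $K|\xi|$. Hence $G^z$ is $C^1$ on $\Cy_x$, and by H\"older's inequality,
$$|X(G^z)|\leq z\int|f|^{z-1}|\widehat Xf|\,K|\xi|\,\dr v\leq z\,G^{z-1}G_{\widehat X}.$$
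For $\epsilon>0$, the function $F:=(G^z+\epsilon)^{1/z}$ thus satisfies $|XF|\leq G_{\widehat X}$. We apply Morrey's inequality to $F$ and let $\epsilon\to0$. The constant does not depend on $x$, since each $\Cy_x$ is a translate of $[0,1]\times\mathbb S^2$ in the variables $(t,\omega)$.
\end{proof}

\section{Proof of Theorem \ref{theorem}}\label{sec6}

Part (i) was proved in Section \ref{sec3}. By Proposition \ref{orbits} (a), the weight $(1+w^p)|\vN|$ is bounded along each orbit by a constant times its initial value, so (ii) follows from Lemma \ref{liouville}. Part (iii) is Proposition \ref{decay} with $\Am=\Sigma_\tau$, $a=1$ and $d=q=p$.

For (iv), let $z:=2+s\in(3,4]$, $k\in\{0,p\}$ and $x\in\Sigma_\tau$. For $Z\in\mathcal Z$, the function $h:=|Zf|^z\langle E+\vs\rangle^{6(z-3)}$ is constant along orbits, and $|Zf|^zK=(1+w)^{zk+4}\,h\,|\vN|^{z+6}$. We apply Proposition \ref{decay} to $h$ with
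$$\Am=\Cy_x,\qquad a=z+6,\qquad q=zp+4,\qquad d=z(p-k).$$
Together with Proposition \ref{pointwise}, this yields
$$r^2\int_\Pm(1+w)^k|f||\vN|^2\,\dr\mu_\Pm\Big\vert_x\lesssim\frac{\mathcal E^p_s[f]}{(1+|\tau|)^{p-k}}.$$
The case $k=0$ is the first estimate in (iv). For the second, note that
$$(r+|\tau|)^p\,\frac{|v_{\uu}|^{p/2}}{|v_t|^{p/2}}\lesssim w^p+|\tau|^p.$$
We combine the cases $k=p$ and $k=0$, and conclude by \eqref{advanced}. \qed

\appendix

\section{Elementary facts on the foliation and on the fluxes}\label{ape}

\begin{proof}[Proof of Lemma \ref{foliation}]
The coordinates $(\uu,r,\omega)$ are regular across the future event horizon. In these coordinates, the Killing field $\partial_t$ is the coordinate field in the $\uu$ direction. It is causal for $r\geq2M$, hence transverse to any spacelike hypersurface. By spherical symmetry, $\Sm$ is therefore a graph $\{\uu=\underline U(r)\}$, with $\underline U$ smooth on $[2M,+\infty)$. The assumption on the end of $\Sm$ gives $\underline U\to+\infty$ as $r\to+\infty$. Thus $\Theta=\underline U-r^*$ and $1+\Theta'=D\,\frac{\dr\underline U}{\dr r}$. Finally, $|\Theta'|<1$ because $\Sm$ is spacelike. All the claims follow.
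\end{proof}

\begin{proof}[Proof of Lemma \ref{liouville}]
Since $|\dot r^*|\leq1$ and $E$, $\vs$ are conserved, orbits are defined for all $t\in\R$. Along them, $t-\Theta(r^*)$ is strictly increasing and $t+|r^*|$ is nondecreasing. By Lemma \ref{foliation}, $t+|r^*|\to+\infty$ when $(t,r^*)$ goes to infinity inside $\Rm$. So an orbit cannot stay in $\Rm$ as $t\to-\infty$. For the same reason, applied to $\underline U(r)\leq\underline U(R)$ on $\{r\leq R\}$ or to $u\leq u_0$ on $\Sm\cap\{r\geq R_0\}$, the only orbits which may fail to enter $\Rm$ are those which reach the horizon or null infinity to the past of $\Sm$. Such orbits contain no point over $\Rm$, and in this paper ``orbit'' always means an orbit which does. Each of these meets $\Sm$ exactly once.

By Liouville's theorem, $Y:=\partial_t+X_E$ preserves the volume form $\dr t\,\dr r^*\dr\omega\,\dr v$. The contraction $\varpi$ of this form with $Y$ is thus closed, and $Y$ lies in its kernel. Consequently, $\varpi$ is preserved by the local diffeomorphisms which slide one transverse hypersurface onto another along the orbits. Since $Y(t)=1$ and $Y(r^*)=\xi$, the measures \eqref{flux} are the restrictions of $|\varpi|$ to the part of $\Pm$ lying over $\Sm$, $\Sigma_\tau$ or $\Cy_x$. The orbits which are tangent to $\Am$, or which meet one of its edges, form a null set on both sides of the identity. The identity now follows from the change of variables formula.
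\end{proof}

\end{document}
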